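\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\qct}{\tilde q_{\mathrm c}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\supp}{supp}

\title{\scshape Kinetically constrained models out of equilibrium via Lipschitz fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
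Hartarsky and Toninelli proved that general kinetically constrained models, at an equilibrium density of facilitating sites close to $1$, mix in linear time in a box and converge exponentially fast on $\Z^d$. We give a short, self-contained proof of both theorems in full generality. One path-counting argument produces tilted Lipschitz surfaces in space-time on which all copies of the process are in the facilitating state. A disagreement between two copies cannot cross such a surface. One surface gives linear mixing, and two surfaces of different slopes give exponential convergence. The proof uses no Toom contours, last passage percolation or comparison with a contact process.
\end{abstract}

\section{Introduction}
Kinetically constrained models (KCM) are spin dynamics used to model glassy relaxation \cite{FA,Book}. Each site is resampled from a Bernoulli law of parameter $q$, but only when enough nearby sites are in the facilitating state. The equilibrium measure is a product, yet the dynamics is hard to control away from it. It is not monotone, and in cooperative models no finite group of facilitating sites can travel on its own.

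For general constraints, the basic out-of-equilibrium results are two theorems of Hartarsky and Toninelli \cite{HT}, valid for $q$ close to $1$. The first states that the mixing time in a box with facilitating boundary is of the order of its side. The second gives exponential convergence on $\Z^d$ from every product measure with density above the threshold for a positive spectral gap. They are recalled as Theorems~\ref{th:mixing} and~\ref{th:convergence}.

The purpose of this paper is to give a simpler proof of both. The argument of \cite{HT} shows that all space-time clusters of non-facilitating sites are small, which requires the machinery behind Toom's stability theorem. We observe that it is enough to find one or two surfaces which these clusters cannot cross. Such surfaces come from the elementary construction of Lipschitz percolation \cite{DDGHS}. Apart from the graphical construction and the reversibility of KCM, everything we use is proved below.

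\section{Models}
\subsection{Update families}
We write $|\cdot|$ for the supremum norm on $\Z^d$, $d\ge1$, and measure all distances with it. An \emph{update family} $\cU$ is a finite non-empty collection of finite non-empty subsets of $\Z^d\setminus\{0\}$, its \emph{rules}. Its range is
\[\rho=\max\{|x|:x\in U\in\cU\}.\]
A unit vector $u\in\R^d$ is an \emph{unstable direction} if some rule lies in the half-space $\{x:\langle x,u\rangle<0\}$. Families without an unstable direction are called \emph{trivial subcritical}. A good example to keep in mind is the Fredrickson--Andersen two-spin facilitated model (FA-2f) in dimension $d\ge2$, whose rules are the pairs of nearest neighbours of the origin.

In a configuration $\eta\in\Omega=\{0,1\}^{\Z^d}$, sites in state $1$ are \emph{infected} (facilitating) and the others are \emph{healthy}. A set is infected, or healthy, if all its sites are. The \emph{constraint} at $x$ is satisfied if $x+U$ is infected for some $U\in\cU$. We denote by $\mu_p$ the product measure under which each site is infected with probability $p$.

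\subsection{Kinetically constrained models and contact processes}
Give each site an independent Poisson clock of rate $1$. Independently, declare each ring \emph{infecting} with probability $q$ and \emph{healing} otherwise. Fix a domain $\Lambda\subset\Z^d$, possibly $\Z^d$ itself. Sites outside $\Lambda$ are kept infected at all times.

In the \emph{$\cU$-KCM}, a ring at $x\in\Lambda$ has no effect unless the constraint at $x$ is satisfied. If it is, $x$ takes state $1$ at an infecting ring and state $0$ at a healing ring. The \emph{$\cU$-contact process} (CP) differs only in that healing rings take effect regardless of the constraint. Both are well defined, with right-continuous trajectories (see \cite{Liggett}).

By a \emph{process} we mean either of these. Two processes are \emph{copies} if they have the same type, domain and rings, so that only their initial conditions differ. Initial conditions are independent of the rings. We use three properties common to all processes.
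\begin{itemize}
\item[(P1)] The state at $x$ changes only at rings of $x$. The new state is determined by the type of the ring and the previous states within distance $\rho$ of $x$.
\item[(P2)] A site can become healthy only at a healing ring, and can become infected only if its constraint is satisfied.
\item[(P3)] After an infecting ring at which its constraint is satisfied, a site is infected.
\end{itemize}

The KCM on $\Z^d$ with parameter $p$ is reversible for $\mu_p$ (see \cite{CMRT}). Its semigroup $(S_t)_{t\ge0}$ therefore consists of self-adjoint, positive semi-definite operators on $L^2(\mu_p)$. For $p\in(0,1)$, let $\gap(p)$ be its spectral gap, so that
\begin{equation}\label{eq:gap}
\langle f,S_tf\rangle\le e^{-t\gap(p)}\|f\|_2^2\qquad\text{whenever }\mu_p(f)=0.
\end{equation}
Set $\qct=\inf\{p\in(0,1):\gap(p)>0\}$, with $\inf\varnothing=1$.

Suppose that $\Lambda$ is finite, $q>0$ and $u$ is an unstable direction. From any configuration we can infect all of $\Lambda$ by treating its sites in increasing order of $\langle x,u\rangle$. Hence each process has a unique stationary law $\nu$. For the KCM it is the restriction of $\mu_q$ to $\Lambda$. Writing $\eta^\xi$ for the process started from $\xi$, the \emph{mixing time} is
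\[\tmix(\delta)=\inf\Big\{t\ge0:\max_{\xi}d_{\mathrm{TV}}\big(\PP(\eta^\xi(t)\in\cdot),\nu\big)\le\delta\Big\}.\]

\subsection{Bootstrap percolation}
For $\xi\in\Omega$, let $\beta(\xi)$ be obtained from $\xi$ by infecting every site whose constraint is satisfied. The iterates $\beta^m(\xi)$ form the \emph{$\cU$-bootstrap percolation} started from $\xi$. The state $\beta^m(\xi)_x$ is a non-decreasing function of $m$ and $\xi$, and depends only on the states in $\xi$ within distance $\rho m$ of $x$.

\section{Results}
The following are Theorems 3.1 and 3.3 of \cite{HT}.

\begin{theorem}[Linear mixing]\label{th:mixing}
Suppose that $\cU$ is not trivial subcritical. Then there are constants $\varepsilon\in(0,1)$ and $C>0$, depending only on $\cU$, with the following property. For every $\delta\in(0,1)$, all sufficiently large $n$ and every $q\in[1-\varepsilon,1]$, both the $\cU$-KCM and the $\cU$-CP on $\{1,\dots,n\}^d$ with infected boundary satisfy
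\[n/C\le\tmix(\delta)\le Cn.\]
\end{theorem}

\begin{theorem}[Exponential convergence]\label{th:convergence}
For every update family $\cU$ and every $\alpha>0$ there are $\varepsilon\in(0,1)$ and $c>0$ with the following property. Let $p\in[\qct+\alpha,1]$ and $q\in[1-\varepsilon,1]$, and let $\eta$ be the $\cU$-KCM on $\Z^d$ with parameter $q$ and initial law $\mu_p$. Then, for every $t\ge0$ and every function $f:\Omega\to\R$ depending on a finite set of sites $\supp f$,
\[\big|\EE[f(\eta(t))]-\mu_q(f)\big|\le e^{-ct}\,\|f\|_\infty\,|\supp f|/c.\]
\end{theorem}

\begin{remark}
As by-products of its method, \cite[Section 9]{HT} also bounds the size of clusters in noisy cellular automata and in subcritical bootstrap percolation. Our proof does not need those results and does not reprove them.
\end{remark}

\section{Background}
Before \cite{HT}, exponential convergence was known for non-cooperative models: the East model \cite{CMST}, FA-1f \cite{BCMRT,MV} and, for $q$ close to $1$, all supercritical families \cite{Mareche}. For \emph{oriented} families, in which all rules lie in one open half-space, a mixing bound of order $n\log n$ was given in \cite{CM}. Chleboun \cite{Chleboun} recently obtained linear mixing for oriented KCM whenever the spectral gap is positive, and Lin and Smith \cite{LS} proved cutoff for the North-East model. These arguments are not restricted to $q$ close to $1$. However, they rely on orientation, which lets sites be coupled permanently one after another. This is not available for models such as FA-2f.

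To our knowledge, the only proof of Theorems~\ref{th:mixing} and~\ref{th:convergence} for general families is that of \cite{HT}. A streamlined sketch of it for FA-2f appears in \cite[Section 7.3.2]{Book}. It has the following steps.
\begin{enumerate}
\item The initial density is raised by comparison with bootstrap percolation.
\item Disagreements are confined to a history-dependent set of healthy sites of a contact process with a single rule.
\item That process is renormalised, on a specially chosen lattice, to a noisy cellular automaton, using \cite{LSS}.
\item Healthy sites of the automaton are explained by Toom contours \cite{Toom,SST}, and a covering algorithm bounds long chains of such contours.
\item For mixing, a further renormalisation to last passage percolation is combined with the path coupling of \cite{GPR}.
\end{enumerate}
We keep from \cite{HT} the idea of the first step, the use of a single rule lying in a half-space, and the test event for the lower bound on the mixing time. Steps 2--5 are replaced by a renormalisation on ordinary cubes and by Propositions~\ref{prop:existence} and~\ref{prop:barrier}.

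The path counting in Proposition~\ref{prop:existence} is due to Dirr, Dondl, Grimmett, Holroyd and Scheutzow \cite{DDGHS}. Tilted and finitely dependent versions were studied in \cite{DSW} and \cite{DJS}. Surfaces of this kind have been used to guide bootstrap percolation \cite{GH} and, in space-time, to spread infections among moving particles \cite{GS,BS}. Disagreement paths are also a classical tool, see e.g.\ \cite{vdB}. What we add is the use of a self-sustaining tilted surface as a barrier to disagreements in KCM, and the trapping of a space-time point between two barriers of different slopes.

\section{Outline of the proof}
Choose a rule $U_0$ and a linear form $\ell$ that is negative on $U_0$. If the clocks behave typically and no healing occurs, infection advances steadily in the direction of increasing $\ell$. So a thick, tilted hyperplane in space-time sustains itself: each part is infected by the part just before it. When $q$ is close to $1$, the places where this fails are rare, and the hyperplane can be bent to avoid all of them. We call the result a \emph{front} (Sections~\ref{sec:renorm} and~\ref{sec:fronts}).

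All copies of the process are infected on the front, so they agree there. On the other hand, every disagreement is joined to time $0$ by a path of disagreements (Section~\ref{sec:chains}). This path must stay on one side of the front.

In a box, a front entering from the infected boundary separates time $0$ from time $Cn$, which gives linear mixing (Section~\ref{sec:mixing}). On $\Z^d$, a front has to start from the infection present near time $0$, which bootstrap percolation supplies (Section~\ref{sec:warm}). A single front no longer separates the point $(0,t)$ from time $0$. We therefore take a slow front and a fast one which overtakes it at about time $t/2$. The wedge between them contains $(0,t)$ and does not reach time $0$ (Figure~\ref{fig:wedge} and Section~\ref{sec:convergence}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2.8cm,y=0.75cm]
\fill[gray!20] (-0.5,2) -- (0.25,5) -- (1,5) -- cycle;
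\draw[->] (-1.9,0) -- (1.3,0) node[right]{$\ell$};
\draw[->] (-1.9,0) -- (-1.9,5.2) node[above]{time};
\draw[very thick] (-1.5,0) -- (1,5) node[right]{$h_1$};
\draw[very thick] (-1,0) -- (0.25,5) node[above]{$h_2$};
\fill (0,3.6) circle (1.5pt) node[above right]{\small $(0,t)$};
\end{tikzpicture}
\caption{A fast front $h_1$ overtakes a slow front $h_2$. No disagreement can enter the shaded wedge.}
\label{fig:wedge}
\end{figure}

\section{Chains of clock rings}\label{sec:chains}
This section records the standard facts on finite speed of propagation. A \emph{chain of length $m\ge1$ from $(x,t)$} is a sequence of rings, at sites $x_1=x,x_2,\dots,x_m$ and times $t\ge s_1>\dots>s_m>0$, with $|x_{i+1}-x_i|\le\rho$ for all $i<m$. Let $\cC(x,t,m)$ be the event that such a chain exists. With $N=(2\rho+1)^d$, the expected number of these chains is at most $(Nt)^m/m!\le(eNt/m)^m$. Setting $\kappa=e^2N$, we get
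\begin{equation}\label{eq:speed}
\PP(\cC(x,t,m))\le e^{-m}\qquad\text{for }m\ge\kappa t.
\end{equation}
In particular, almost surely there are no infinite chains.

\begin{lemma}\label{lem:slow}
Let $\eta$ be a process and $m\ge0$. If $\beta^m(\eta(0))_x=0$ and $x$ is infected at some time in $[0,t]$, then $\cC(x,t,m+1)$ occurs.
\end{lemma}
\begin{proof}
The site $x$ starts healthy. By (P1) and (P2), it becomes infected at a ring at some time $s_1\le t$, just before which some $x+U$ is infected. This settles the case $m=0$. If $m\ge1$, then $\beta^{m-1}(\eta(0))_y=0$ for some $y\in x+U$, and $y$ is infected at some time $s<s_1$. By induction there is a chain of length $m$ from $(y,s)$. Put the ring $(x,s_1)$ in front of it.
\end{proof}

A \emph{disagreement path} for two copies $\eta,\eta'$ is a right-continuous map $\gamma:[0,t]\to\Z^d$ with finitely many jumps, each of size at most $\rho$, such that $\eta_{\gamma(s)}(s)\ne\eta'_{\gamma(s)}(s)$ for all $s\in[0,t]$.

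\begin{lemma}\label{lem:path}
Almost surely, if $\eta_x(t)\ne\eta'_x(t)$, then there is a disagreement path with $\gamma(t)=x$. If $\cC(x,t,m)$ does not occur, this path has fewer than $m$ jumps.
\end{lemma}
\begin{proof}
Let $[s_1,t]$ be the maximal interval ending at $t$ on which the copies differ at $x_1=x$, and set $\gamma=x_1$ there. If $s_1=0$, stop. Otherwise, (P1) shows that $x_1$ rings at time $s_1$ and that, just before, the copies differ at some $x_2$ with $|x_2-x_1|\le\rho$. Set $\gamma=x_2$ on the maximal interval $[s_2,s_1)$ on which they differ at $x_2$, and continue. The pairs $(x_i,s_i)$ with $s_i>0$ form a chain from $(x,t)$. So the procedure stops, and the number of jumps is the length of this chain.
\end{proof}

\section{Warming up the initial condition}\label{sec:warm}
The threshold $\qct$ enters only through the next lemma, which is not needed for Theorem~\ref{th:mixing}. Both assertions are known. For the first see \cite[Theorem 3.7]{H21}, as well as \cite{CMRT} and \cite[Lemma 4.3]{MT}. For the second see \cite[Lemma 7.3]{BBMS}. We include proofs for completeness.

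\begin{lemma}\label{lem:warm}
Let $p\in(0,1)$ satisfy $\gap(p)>0$, and let $\omega$ have law $\mu_p$. Then $\PP(\beta^m(\omega)_0=0)$ decays exponentially in $m$. Moreover, $\cU$ has an unstable direction.
\end{lemma}
\begin{proof}
Run the KCM on $\Z^d$ with parameter $p$ from $\omega$. Let $\Pi$ be the operator of multiplication by the indicator that the origin is healthy. If $\Pi f=f$, then $\mu_p(f)^2\le(1-p)\|f\|_2^2$ by Cauchy--Schwarz. Hence \eqref{eq:gap} gives
\[0\le\langle f,S_1f\rangle\le\mu_p(f)^2+e^{-\gap(p)}\big(\|f\|_2^2-\mu_p(f)^2\big)\le\sigma\|f\|_2^2,\]
where $\sigma=1-p(1-e^{-\gap(p)})<1$. So the self-adjoint operator $\Pi S_1\Pi$ has norm at most $\sigma$. The probability that the origin is healthy at all the times $0,1,\dots,k$ is therefore $\langle1,\Pi(S_1\Pi)^k1\rangle\le\sigma^k$. Lemma~\ref{lem:slow} and \eqref{eq:speed}, with $t=m/\kappa$, now give
\[\PP(\beta^m(\omega)_0=0)\le\sigma^{\lfloor m/\kappa\rfloor}+e^{-m}.\]

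Suppose that there is no unstable direction. By separation, $0$ lies in the convex hull of each rule $U$. The weights can be taken rational, so there is a non-trivial closed walk from $0$ with steps in $U$. Let $A_U$ be its range, and let $A$ be the Minkowski sum of the sets $A_U$, $U\in\cU$. For every $x\in A$ and $U\in\cU$, the set $x+U$ meets $A$: advance the summand in $A_U$ by one step. Thus, if $A$ is healthy in $\omega$, it is healthy in every $\beta^m(\omega)$. Since $0\in A$, we get $\PP(\beta^m(\omega)_0=0)\ge(1-p)^{|A|}$ for all $m$, a contradiction.
\end{proof}

\section{Space-time renormalisation}\label{sec:renorm}
From now on $\cU$ has an unstable direction. Approximating it by a rational vector and clearing denominators, we find a rule $U_0$ and a linear form $\ell:\Z^d\to\Z$ with $\ell\le-1$ on $U_0$. With $e_1,\dots,e_d$ the canonical basis, set
\[\lambda=\sum_{i=1}^d|\ell(e_i)|,\qquad M=\rho\lambda,\qquad K=4\lambda M+1,\qquad D=(2M+1)^d+1.\]
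These constants depend only on $\cU$. We write $z\sim z'$ if $|z-z'|\le M$, which includes $z=z'$.

An integer $R\ge1$ and a time scale $T>0$ will be chosen in Lemma~\ref{lem:bad}. Let $L=\lambda R$, and for $z\in\Z^d$ define the \emph{block} $B_z$ and its neighbourhood by
\[B_z=Rz+\{0,\dots,R-1\}^d,\qquad B_z^+=\bigcup_{z'\sim z}B_{z'}.\]
Thus $B_z^+$ is the set of sites within distance $MR=\rho L$ of $B_z$. A configuration $\xi$ \emph{fills} $z$ if $B_z$ is infected in $\beta^L(\xi)$. This property is increasing in $\xi$ and depends only on its restriction to $B_z^+$.

\begin{lemma}\label{lem:fill}
If $B_{z'}$ is infected in $\xi$ for every $z'\sim z$ with $\ell(z')<\ell(z)$, then $\xi$ fills $z$.
\end{lemma}
\begin{proof}
Suppose that $\beta^L(\xi)_x=0$ for some $x\in B_z$. Then some site of $x+U_0$ is healthy in $\beta^{L-1}(\xi)$. Iterating, we reach in $L$ steps from $U_0$ a site $x'$ that is healthy in $\xi$. As $|x'-x|\le\rho L$, we have $x'\in B_{z'}$ for some $z'\sim z$. The vectors $x'-x$ and $R(z'-z)$ differ by at most $R-1$ in each coordinate, so
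\[R\,\ell(z'-z)\le\ell(x'-x)+\lambda(R-1)\le-L+\lambda(R-1)<0.\]
Hence $B_{z'}$ is infected in $\xi$, a contradiction.
\end{proof}

A \emph{cell} is a pair $(z,k)\in\Z^d\times\Z$. A cell with $k\ge1$ is \emph{quiet} if every site of $B_z^+$
\begin{itemize}
\item rings in each of the $L$ consecutive subintervals of length $T/L$ of $((k-1)T,kT]$, and
\item has no healing ring in $((k-1)T,(k+K)T]$.
\end{itemize}

\begin{lemma}\label{lem:quiet}
Let $\eta$ be a process. If $(z,k)$ is quiet and $\eta((k-1)T)$ fills $z$, then $B_z$ is infected throughout $[kT,(k+K)T]$.
\end{lemma}
\begin{proof}
Let $\xi=\eta((k-1)T)$. By (P2), no site of $B_z^+$ becomes healthy during $((k-1)T,(k+K)T]$. It therefore suffices to prove the case $i=L$ of the following claim for $0\le i\le L$. Every site $x$ within distance $\rho(L-i)$ of $B_z$ with $\beta^i(\xi)_x=1$ is infected at time $(k-1+i/L)T$.

The case $i=0$ is trivial. For $i\ge1$, either $x$ or some $x+U$ is infected in $\beta^{i-1}(\xi)$. By induction, the same site or set is infected in $\eta$ throughout the $i$th subinterval. Since $x$ has an infecting ring in that subinterval, (P3) proves the claim.
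\end{proof}

Finally, we account for the initial condition. Let $p_0\in(0,1]$ and let $\omega$ have law $\mu_{p_0}$, independently of the rings. A cell $(z,k)$ is \emph{good} in each of the following cases, and \emph{bad} otherwise:
\begin{itemize}
\item $k\ge2$ and $(z,k)$ is quiet;
\item $1-K\le k\le1$, the cell $(z,1)$ is quiet and $\omega$ fills $z$;
\item $k\le-K$.
\end{itemize}

\begin{lemma}\label{lem:bad}
Suppose that $p_0=1$ or $\gap(p_0)>0$. There are $R$, $T$ and $\varepsilon\in(0,1)$, depending only on $\cU$ and $p_0$, such that for all $q\in[1-\varepsilon,1]$ and every finite set $A$ of cells,
\begin{equation}\label{eq:bad}
\PP(\text{all cells of $A$ are bad})\le(2D^2)^{-|A|}.
\end{equation}
If $p_0=1$, we may take $R=1$.
\end{lemma}
\begin{proof}
Call two cells $(z,k)$ and $(z',k')$ \emph{close} if $|z-z'|\le2M$ and $|k-k'|\le2K$. Cells that are not close depend on disjoint parts of $\omega$ and of the rings. Each cell is close to $\Delta=(4M+1)^d(4K+1)$ cells, including itself. Choosing greedily, we find at least $|A|/\Delta$ cells of $A$ whose states are independent. So it is enough to make each cell bad with probability at most $(2D^2)^{-\Delta}$, a constant depending only on $\cU$.

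By a union bound, a given cell is bad with probability at most
\[R^d\,\PP\big(\beta^{\lambda R}(\omega)_0=0\big)+|B_0^+|\,Le^{-T/L}+|B_0^+|\,(K+1)T\varepsilon.\]
The first term vanishes if $p_0=1$. Otherwise it is small for large $R$, by Lemma~\ref{lem:warm}. Having fixed $R$, we make the second term small by taking $T$ large, and then the third by taking $\varepsilon$ small.
\end{proof}

\section{Fronts}\label{sec:fronts}
\begin{definition}
A function $h:\Z^d\to\Z$ is a \emph{front} if, for all $z$ and all $z'\sim z$,
\begin{itemize}
\item[(F1)] the cell $(z,h(z))$ is good;
\item[(F2)] $|h(z)-h(z')|\le K$;
\item[(F3)] $h(z')<h(z)$ whenever $\ell(z')<\ell(z)$.
\end{itemize}
\end{definition}

\subsection{Existence}
The next proof is the argument of \cite{DDGHS}, in sheared coordinates.

\begin{proposition}\label{prop:existence}
Assume \eqref{eq:bad}, and let $a\in\Z$ and $j\in\{2,4\}$. There is a random function $g:\Z^d\to\{0,1,\dots\}$ such that $a+j\ell+g$ is almost surely a front and
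\[\PP(g(z)\ge r)\le e^{-r}\qquad\text{for all $z\in\Z^d$ and all integers $r\ge0$.}\]
\end{proposition}
\begin{proof}
Consider paths in $\Z^d\times\Z$ with two kinds of steps.
\begin{itemize}
\item A \emph{down step} from $(z,i)$ to $(z',i-1)$, where $z'\sim z$, is always allowed.
\item An \emph{up step} from $(z,i)$ to $(z,i+1)$ is allowed if the cell $(z,a+j\ell(z)+i)$ is bad.
\end{itemize}
Let $g(z)\ge0$ be the supremum of those $i$ for which $(z,i)$ can be reached from $\Z^d\times\{0\}$ by allowed steps.

Suppose that $g(z)\ge r\ge1$. Down steps may be vertical, so $(z,r)$ can be reached, and it can be reached by a self-avoiding path. If this path has $b$ down steps, it has $b+r$ up steps, which require $b+r$ distinct cells to be bad. Counting backwards from $(z,r)$, there are at most $D^{2b+r}$ possible paths with $2b+r$ steps. By \eqref{eq:bad} and $D\ge4$,
\[\PP(g(z)\ge r)\le\sum_{b\ge0}D^{2b+r}(2D^2)^{-(b+r)}=2(2D)^{-r}\le e^{-r}.\]
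In particular, $g$ is almost surely finite everywhere.

No up step is allowed from $(z,g(z))$, which gives (F1) for $h=a+j\ell+g$. Down steps show that $|g(z)-g(z')|\le1$ for $z\sim z'$. For such $z,z'$ we get $|h(z)-h(z')|\le j\lambda M+1\le K$, which is (F2). If also $\ell(z')<\ell(z)$, then $h(z)-h(z')\ge j-1\ge1$, which is (F3).
\end{proof}

\subsection{Fronts are barriers}
We say that a process $\eta$ on $\Lambda$ \emph{supports} a front $h$ if
\[\eta(0)\ge\omega\qquad\text{or}\qquad h(z)\ge2\text{ for every $z$ such that $B_z$ meets }\Lambda.\]

\begin{proposition}\label{prop:barrier}
Let $h$ be a front.
\begin{enumerate}
\item[\rm(a)] In a process that supports $h$, each block $B_z$ is infected at all times $s\ge T$ such that $h(z)\le s/T\le h(z)+K$.
\item[\rm(b)] Let $\gamma:[0,t]\to\Z^d$, with $t\ge T$, be a disagreement path for two copies that support $h$. Define $z(s)$ by $\gamma(s)\in B_{z(s)}$. Then $s/T-h(z(s))$ is either negative for all $s\in[T,t]$ or positive for all $s\in[T,t]$.
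\end{enumerate}
\end{proposition}
\begin{proof}
(a) We use induction on $k=h(z)$. There is nothing to prove if $k\le-K$ or if $B_z$ does not meet $\Lambda$, so we exclude these cases.

If $1-K\le k\le1$, then $\eta(0)\ge\omega$ because $\eta$ supports $h$. By (F1), $\eta(0)$ fills $z$ and $(z,1)$ is quiet. Lemma~\ref{lem:quiet} shows that $B_z$ is infected throughout $[T,(K+1)T]$, which contains all the required times.

Now let $k\ge2$, and take any $z'\sim z$ with $\ell(z')<\ell(z)$. By (F2) and (F3),
\[h(z')\le k-1\le h(z')+K.\]
By induction, $B_{z'}$ is infected at time $(k-1)T\ge T$. Hence $\eta((k-1)T)$ fills $z$, by Lemma~\ref{lem:fill}. Since $(z,k)$ is quiet by (F1), Lemma~\ref{lem:quiet} completes the induction.

(b) Let $\varphi(s)=s/T-h(z(s))$ for $s\in[T,t]$. At time $s$, the site $\gamma(s)$ is healthy in one of the copies, so $\varphi(s)\notin[0,K]$ by (a). A jump of $\gamma$ has size at most $\rho\le MR$, so it joins blocks whose indices satisfy $z\sim z'$. By (F2), $\varphi$ is continuous except for finitely many jumps of size at most $K$. It therefore cannot pass between $(-\infty,0)$ and $(K,\infty)$.
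\end{proof}

\section{Assembling Theorem~\ref{th:convergence}}\label{sec:convergence}
The statement is empty unless $\qct+\alpha\le1$. In that case, fix $p_0\in(0,\qct+\alpha)$ with $\gap(p_0)>0$. By Lemma~\ref{lem:warm}, $\cU$ has an unstable direction. Take $R$, $T$ and $\varepsilon$ from Lemma~\ref{lem:bad}, and decrease $\varepsilon$ so that $1-\varepsilon\ge p_0$.

Let $p$ and $q$ be as in the theorem, so that $p,q\ge p_0$. Using one uniform variable per site, couple $\omega$, $\eta(0)$ and $\eta'(0)$, with laws $\mu_{p_0}$, $\mu_p$ and $\mu_q$, so that $\eta(0)\ge\omega$ and $\eta'(0)\ge\omega$. The resulting copies $\eta,\eta'$ of the KCM support every front, and $\eta'$ is stationary.

Let $t\ge8T$, and put $r=\lfloor t/(4T)\rfloor\ge2$ and $m=\lceil\kappa t\rceil$. Proposition~\ref{prop:existence} provides two fronts
\[h_1=3r+2\ell+g_1,\qquad h_2=4r+4+4\ell+g_2.\]
Let $G$ be the event that
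\begin{itemize}
\item $\cC(0,t,m)$ does not occur,
\item $g_1(0)<r$, and
\item $g_2(z)<r$ for every $z$ such that $B_z$ meets $[-\rho m,\rho m]^d$.
\end{itemize}
By \eqref{eq:speed} and Proposition~\ref{prop:existence},
\begin{equation}\label{eq:G}
\PP(G^c)\le e^{-m}+\big(1+(2\rho m+1)^d\big)e^{-r}.
\end{equation}

We claim that $\eta_0(t)=\eta'_0(t)$ on $G$. If not, Lemma~\ref{lem:path} gives a disagreement path $\gamma$ with $\gamma(t)=0$ that stays in $[-\rho m,\rho m]^d$. Let $B_w$ be the block containing $\gamma(T)$. The path ends between the two fronts, since
\[h_1(0)<4r\le t/T<4r+4\le h_2(0).\]
By Proposition~\ref{prop:barrier}(b), it is also between them at time $T$:
\[h_1(w)<1<h_2(w).\]
The first inequality gives $2\ell(w)\le-3r$. But then
\[h_2(w)\le4r+4-6r+(r-1)=3-r\le1,\]
contradicting the second. This proves the claim.

By \eqref{eq:G}, there are $c_1,C_1>0$, depending only on $\cU$ and $\alpha$, such that $\PP(\eta_0(t)\ne\eta'_0(t))\le C_1e^{-c_1t}$ for $t\ge8T$. Increasing $C_1$, we extend this to all $t\ge0$. The coupling is translation invariant, so
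\[\big|\EE[f(\eta(t))]-\mu_q(f)\big|=\big|\EE[f(\eta(t))-f(\eta'(t))]\big|\le2\|f\|_\infty|\supp f|\,C_1e^{-c_1t}.\]
The theorem follows with $c=\min(c_1,1/(2C_1))$.\qed

\section{Assembling Theorem~\ref{th:mixing}}\label{sec:mixing}
Take $p_0=1$ and $R=1$, so that blocks are single sites, and let $T$ and $\varepsilon$ be given by Lemma~\ref{lem:bad}. They depend only on $\cU$. Let $q\in[1-\varepsilon,1]$ and $\Lambda=\{1,\dots,n\}^d$. Both bounds use the same front from Proposition~\ref{prop:existence},
\[h=2\lambda n+2+2\ell+g.\]
As $|\ell|\le\lambda n$ on $\Lambda$, we have $2\le h\le4\lambda n+2+g$ there. Thus every process on $\Lambda$ supports $h$, whatever its initial condition. The arguments below apply to the KCM and the CP alike.

\begin{proof}[Proof of the upper bound]
Let $t=(4\lambda+3)nT$. With probability at least $1-n^de^{-n}$ we have $g<n$ on $\Lambda$, and hence $1<h<t/T$ on $\Lambda$. A disagreement path on $[0,t]$ stays in $\Lambda$. On this event it would be below the front at time $T$ and above it at time $t$, which Proposition~\ref{prop:barrier}(b) forbids. By Lemma~\ref{lem:path}, any two copies then coincide at time $t$. Taking one of them stationary gives
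\[\max_\xi d_{\mathrm{TV}}\big(\PP(\eta^\xi(t)\in\cdot),\nu\big)\le n^de^{-n}.\]
So $\tmix(\delta)\le(4\lambda+3)Tn$ as soon as $n^de^{-n}\le\delta$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $x_0=(\lceil n/2\rceil,\dots,\lceil n/2\rceil)$, $r=\lfloor n/4\rfloor$ and $m=\lfloor n/(5\rho)\rfloor$. The cube $A=\{x:|x-x_0|\le r\}$ is at distance at least $n/4>\rho m$ from $\Z^d\setminus\Lambda$. If $\eta$ starts with $\Lambda$ healthy, then $A$ is healthy in $\beta^m(\eta(0))$. By Lemma~\ref{lem:slow} and \eqref{eq:speed},
\begin{equation}\label{eq:stillhealthy}
\PP(A\text{ is healthy in }\eta(t))\ge1-n^de^{-m}\qquad\text{for all }t\le m/\kappa.
\end{equation}

Next we show that $A$ is rarely healthy under $\nu$. Let $k=2\lambda n+2+2\ell(x_0)\ge2$, so that $h(x_0)=k+g(x_0)$. Choose $v\in\{\pm e_1,\dots,\pm e_d\}$ with $\ell(v)<0$, and put $x_i=x_0+iv$. By (F2) and (F3),
\[1\le h(x_i)-h(x_{i+1})\le K.\]
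The first $i\ge0$ with $h(x_i)\le k$ therefore satisfies $i\le g(x_0)$ and $k\le h(x_i)+K$. By Proposition~\ref{prop:barrier}(a), this site $x_i$ is infected at time $kT$, and it belongs to $A$ if $g(x_0)<r$. Applying this to the stationary process, we obtain
\begin{equation}\label{eq:rarelyhealthy}
\nu(A\text{ is healthy})\le\PP(g(x_0)\ge r)\le e^{-r}.
\end{equation}

By \eqref{eq:stillhealthy} and \eqref{eq:rarelyhealthy}, at every time $t\le m/\kappa$ the law of $\eta(t)$ is at total variation distance at least $1-n^de^{-m}-e^{-r}$ from $\nu$. This exceeds $\delta$ for $n$ large depending only on $\delta$ and $\cU$. Hence $\tmix(\delta)\ge m/\kappa\ge n/(6\rho\kappa)$ for all large $n$, and the theorem holds with $C=\max((4\lambda+3)T,6\rho\kappa)$.
\end{proof}

\end{document}
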